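\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{examples}[definition]{Examples}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{question}{Question}

\newcommand{\lo}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\IQC}{\lo{IQC}}
\newcommand{\QS}{\lo{QS4}}
\newcommand{\CD}{\lo{CD}}
\newcommand{\Ar}{\lo{Ar}}
\newcommand{\Ch}{\lo{Ch}}
\newcommand{\Ax}{\lo{Ax}}
\newcommand{\Num}{\lo{Num}}
\newcommand{\Ind}{\lo{Ind}}
\newcommand{\Std}{\lo{Std}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\N}{\mathbb{N}}
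\renewcommand{\phi}{\varphi}

\title{G\"odel-McKinsey-Tarski without Esakia:\\
Intuitionistic Predicate Logic Has No Greatest Modal Companion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A modal companion of an intuitionistic logic is a classical modal logic into which it embeds by the G\"odel-McKinsey-Tarski translation. Esakia's theorem says that intuitionistic propositional logic has a greatest companion, namely Grzegorczyk's logic. We settle the corresponding questions for intuitionistic predicate logic. Quantified Grzegorczyk logic is not a companion of it, and indeed no companion proves any propositional formula outside \lo{S4}. Moreover, there is no greatest companion at all.

To prove this we complete Kripke frames by their ideals. This leaves their intuitionistic logic unchanged, but allows modal formulae to define the standard natural numbers. A diagonal argument then gives two finitely axiomatised companions whose join is not a companion, and continuum many maximal companions. Recognising the axioms that yield companions turns out to be $\Pi^0_2$-complete. These three results extend to a large family of Kripke complete logics, including constant domain logic and first-order G\"odel logic.
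\end{abstract}

\section{Introduction}

G\"odel \cite{God33} observed in 1933 that intuitionistic reasoning can be carried out in the classical modal logic \lo{S4}, by reading every intuitionistic assertion as a claim of provability. McKinsey and Tarski \cite{MT48} showed that this translation is faithful. The modal logics for which it stays faithful are the \emph{modal companions} of intuitionistic propositional logic, and Esakia \cite{Esa79} determined them all: they are the logics between \lo{S4} and Grzegorczyk's logic \lo{Grz}. In particular, there is a greatest one.

The translation extends to quantifiers, and Rasiowa and Sikorski \cite[XI.11.5]{RS63} proved that quantified \lo{S4} is a companion of the intuitionistic predicate calculus \IQC. The fate of Esakia's theorem has been less clear. Pankratyev claimed in 1989 that quantified \lo{Grz} is a companion too, and Naumov \cite{Nau91} claimed in 1991 that Esakia's theorem fails for \IQC. Both arguments rest on a translation of Flagg and Friedman \cite{FF86}, which Inou\'e \cite{Ino92} found not to be faithful.\footnote{See \cite[Rem.~2.11.13]{GSS09} and \cite[\S~1]{BC25a}. We follow the latter for the account of the two claims.} Two questions therefore remained open. Is quantified \lo{Grz} a companion of \IQC? And does \IQC\ have a greatest companion?

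The closest results are those of Bezhanishvili and Carai on one-variable fragments. They proved that the one-variable fragment of \IQC\ has no greatest companion \cite{BC24}, that the Blok-Esakia theorem fails in this setting \cite{BC25a}, and that an amended one-variable calculus does have a greatest companion \cite{BC25b}. This does not decide the questions for the full language, because an axiom that is harmless with one variable can have new intuitionistic consequences with two (Exm.~\ref{ex:grz}).

We answer both questions in the negative. In \S~\ref{subsec:prop} we show that \emph{no} propositional axiom outside \lo{S4} can belong to a companion of \IQC, which refutes Pankratyev's claim. Axioms with quantifiers can be added, but they conflict with each other. In \S~\ref{sec:criterion} we prove that \IQC, and many of its extensions, have continuum many maximal companions and hence no greatest one.

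Our starting point is the way in which de Groot, Litak and Pattinson \cite[\S~4]{GLP21}, following Wolter and Zakharyaschev \cite{WZ97}, obtain companions of Heyting-Lewis logics. They turn each intuitionistic structure into a classical modal one from which the original can be recovered, and show that the translation matches validity on the two sides. An axiom valid in all the resulting modal structures can then be added without affecting the intuitionistic fragment. We keep this scheme and change the transformation. Instead of closing admissible sets under Boolean operations, we add limit points to the frame (\S~\ref{sec:sem}). With these points, every true sentence of arithmetic yields an axiom that can safely be added (\S~\ref{sec:embedding}). But safety is an arithmetical property of axioms, whereas truth is not. So some false sentence yields a safe axiom too, and it clashes with the axiom for its negation.

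\section{Syntax, Axioms and Examples}\label{sec:syntax}

We work without equality and function symbols, and with countably many predicate letters of each arity $n\geq 0$. Intuitionistic formulae $A,B,C$ are built from atoms, $\top$ and $\bot$ using $\wedge,\vee,\to,\forall,\exists$. Modal formulae $\phi,\psi$ may also contain $\Box$. We put $\neg\phi:=\phi\to\bot$ and $\Diamond\phi:=\neg\Box\neg\phi$.

\subsection{Logics and Their Companions}

A \emph{logic} is a set of intuitionistic formulae that contains \IQC\ and is closed under modus ponens, generalisation and substitution of formulae for predicate letters. The substituted formulae may have additional free variables \cite[Ch.~2]{GSS09}. The system \QS\ is classical predicate logic with the axioms and rules of \lo{S4}; it does not include the Barcan formula. A \emph{modal logic} contains \QS\ and is closed under the three rules above and necessitation. We write $M\oplus\Gamma$ for the least modal logic containing $M\cup\Gamma$.

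\begin{definition}
The translation $t$ fixes $\top$ and $\bot$, commutes with $\wedge$, $\vee$ and $\exists$, and satisfies
\[
t(R(\bar x))=\Box R(\bar x),\qquad
t(A\to B)=\Box(t(A)\to t(B)),\qquad
t(\forall x A)=\Box\forall x\,t(A).
\]
A modal logic $M$ is a \emph{companion} of a logic $L$ if $L=\{A\mid t(A)\in M\}$. We put $\tau L:=\QS\oplus\{t(A)\mid A\in L\}$.
\end{definition}

Recall that \QS\ proves $t(A)\to\Box t(A)$ for every $A$, and that $\tau\IQC=\QS$ is a companion of \IQC\ \cite{RS63}. The next lemma is immediate from the definition and Zorn's lemma.

\begin{lemma}\label{lem:chains}
Let $L$ be a logic.
\begin{enumerate}[1)]
\item A modal logic lying between $\tau L$ and a companion of $L$ is a companion of $L$.
\item The union of a non-empty chain of companions of $L$ is a companion of $L$. Hence every companion is contained in a maximal one.
\end{enumerate}
\end{lemma}

\subsection{Axioms for Arithmetic along a Chain}

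Call a formula \emph{positive} if it is built from atoms, $\top$ and $\bot$ using $\wedge,\vee,\exists$. A sentence is \emph{geometric} if it is the universal closure of an implication between positive formulae.

Fix six \emph{arithmetical letters} $\approx$, $<$, $Z$, $S$, $\mathit{Add}$, $\mathit{Mul}$. In $\N$ they denote equality, order, and the graphs of zero, successor, addition and multiplication. An \emph{arithmetical sentence} is a classical first-order sentence in these letters, and it is \emph{true} if it holds in $\N$. Let \Ar\ be the conjunction of the finitely many geometric sentences stating the following.
\begin{enumerate}[(i)]
\item $\approx$ is an equivalence relation and a congruence for the other five letters.
\item Modulo $\approx$, the letters $Z,S,\mathit{Add},\mathit{Mul}$ are graphs of a constant $0$ and total functions $s,+,\cdot$.
\item $x+0\approx x$, \ $x+sy\approx s(x+y)$, \ $x\cdot 0\approx 0$, \ $x\cdot sy\approx x\cdot y+x$.
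\item $<$ is irreflexive and transitive, and
\[
x<y\vee x\approx y\vee y<x,\quad \neg\, x<0,\quad x<sx,\quad x<sy\to x<y\vee x\approx y.
\]
\end{enumerate}
Terms are eliminated by putting graphs in the antecedent, so that $x<sx$ stands for $S(x,y)\to x<y$. Define positive formulae
\[
\Num_0(x):=Z(x),\qquad \Num_{n+1}(x):=\exists y(\Num_n(y)\wedge S(y,x)).
\]
An element of a classical model of \Ar\ is \emph{standard} if it satisfies some $\Num_n$.

\begin{lemma}\label{lem:ar}
In a classical model of \Ar, the standard elements modulo $\approx$ form a copy of $\N$. Every other element lies above all standard ones.
\end{lemma}
\begin{proof}
By (i) and (ii), each $\Num_n$ defines one $\approx$-class. These classes increase strictly by (iv), and (iii) determines the operations on them. Induction on $n$, using (iv), shows that everything below the $n$-th class is standard. Trichotomy gives the last claim.
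\end{proof}

Now take a further unary letter $P$ and consider
\begin{itemize}[leftmargin=1.6cm]
\item[\lo{Mon}] $\forall x\forall y\,\big((x<y\wedge P(y))\to P(x)\big)$
\item[\lo{Sep}] $\forall x\forall y\,\big((x<y\wedge (P(x)\to P(y)))\to P(y)\big)$.
\end{itemize}
We put
\[
\Ch:=\Ar\wedge\lo{Mon}\wedge\lo{Sep},\qquad \lo{NoCh}:=\Ch\to\exists xP(x).
\]
In a Kripke model of \Ch, the extension of $P$ is an initial segment that can be enlarged one step at a time. The modal language can ask whether this segment is closed under successor at the current point, and so it can imitate Dedekind's definition of the natural numbers.

\begin{definition}
Let
\begin{align*}
\Ind&:=\forall y(\Box Z(y)\to\Box P(y))\wedge\forall y\forall z\big((\Box S(y,z)\wedge\Box P(y))\to\Box P(z)\big),\\
\Std(x)&:=\Box(\Ind\to\Box P(x)).
\end{align*}
For a classical formula $\theta$ in the arithmetical letters, obtain $\theta^\circ$ by prefixing each atom with $\Box$ and relativising each quantifier to \Std. The connectives are left alone. For an arithmetical sentence $\theta$ put
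\[
\Ax(\theta):=t(\Ch)\to\big(t(\exists xP(x))\vee\theta^\circ\big).
\]
\end{definition}

\begin{lemma}\label{lem:syntax}\
\begin{enumerate}[1)]
\item \QS\ proves $\Ax(\theta\wedge\theta')\leftrightarrow(\Ax(\theta)\wedge\Ax(\theta'))$.
\item A modal logic containing both $\Ax(\theta)$ and $\Ax(\neg\theta)$ contains $t(\lo{NoCh})$.
\item \QS\ proves $t(\Num_n(x))\to\Std(x)$ for every $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operation $(\cdot)^\circ$ commutes with $\wedge$ and $\neg$. This gives item 1 by propositional logic, and item 2 by propositional logic and necessitation.

For item 3, induction on $n$ shows that $t(\Num_n(x))\to(\Ind\to\Box P(x))$ is classically provable. Apply necessitation and use $t(A)\to\Box t(A)$.
\end{proof}

\section{Semantics and Completion}\label{sec:sem}

We first recall Kripke semantics and locate countermodels to \lo{NoCh} (\S~\ref{subsec:kripke}). We then introduce the modal structures that will replace Kripke frames (\S~\ref{subsec:ideal}).

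\subsection{Kripke Frames and Models}\label{subsec:kripke}

A \emph{frame} $\F=(W,\preceq,D)$ is a poset with non-empty domains $D_w$ such that $w\preceq v$ implies $D_w\subseteq D_v$. An intuitionistic valuation gives each world $w$ a classical structure $\A_w$ on $D_w$, with atomic facts preserved along $\preceq$. Forcing $w\Vdash A(\bar a)$ is defined as usual, and the notation presupposes that $\bar a$ lies in $D_w$. Note that $w$ forces a geometric sentence if and only if that sentence holds in $\A_v$ for all $v\succeq w$.

The \emph{logic of} a class of frames consists of the formulae valid in all its members. Logics of this form are called \emph{Kripke complete}. The logic of all frames is \IQC. The logic of all frames with constant domain is denoted by \CD.

\begin{definition}
A frame is \emph{tall} if it contains an infinite chain $w_0\prec w_1\prec\cdots$ such that $D_{w_0}$ is infinite.
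\end{definition}

\begin{proposition}\label{prop:tall}
A tall frame has a valuation under which $w_0$ forces \Ch\ and every true geometric sentence in the arithmetical letters, but does not force $\exists xP(x)$. In particular, \lo{NoCh} is not valid in a tall frame.
\end{proposition}
\begin{proof}
Choose a map $h:\bigcup_{w}D_w\to\N$ whose restriction to $D_{w_0}$ is onto. At every world, interpret the arithmetical letters by pulling them back along $h$. For $v\succeq w_0$ the structure $\A_v$ is then $\N$ modulo $\approx$. So $w_0$ forces all true geometric sentences in these letters, and hence \Ar.

Let $v\Vdash P(d)$ if and only if $v\not\preceq w_{h(d)}$. This is persistent and validates \lo{Mon}, and $w_0$ forces no $P(d)$. For \lo{Sep}, suppose $d,e\in D_v$ with $h(d)<h(e)$ and $v\nVdash P(e)$. Then $v\preceq w_{h(e)}$, and $w_{h(e)}$ forces $P(d)$ but not $P(e)$. Hence $v\nVdash P(d)\to P(e)$.
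\end{proof}

\subsection{Ideal Completions}\label{subsec:ideal}

An \emph{ideal} of a poset is a non-empty, directed, downward closed subset. The ideals form the sobrification of the space of upsets, and the following definition is an instance of the topological semantics of \QS\ \cite{RS63,AK08}.

\begin{definition}
The \emph{completion} $\widehat\F$ of a frame $\F$ has the ideals $I$ of $(W,\preceq)$ as its points, with domains $D_I:=\bigcup_{w\in I}D_w$. A \emph{modal valuation} interprets each predicate letter at each point $I$ by an arbitrary relation on $D_I$. Connectives and quantifiers are evaluated classically at $I$, over $D_I$. Furthermore, $I\models\Box\phi(\bar a)$ if and only if there is $w\in I$ such that
\[
\bar a\text{ lies in }D_w\quad\text{and}\quad J\models\phi(\bar a)\text{ for every ideal }J\ni w.
\]
We call such a $w$ a \emph{witness}. A formula is \emph{valid} in $\widehat\F$ if it holds at every point, for all modal valuations and all values of its free variables.
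\end{definition}

Every element of $I$ above a witness is again a witness. As $I$ is directed, a witness can therefore be chosen above any finitely many elements of $I$.

\begin{lemma}\label{lem:logic}
The formulae valid in $\widehat\F$ form a modal logic.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:logic}.
\end{proof}

\section{Embedding into Modal Predicate Logic}\label{sec:embedding}

In \S~\ref{subsec:trans} we show that a frame and its completion validate the same intuitionistic formulae, up to translation. In \S~\ref{subsec:true} we use this to add true arithmetic to a companion. Propositional axioms behave quite differently, and are treated in \S~\ref{subsec:prop}.

\subsection{Translations of Frames}\label{subsec:trans}

A modal valuation on $\widehat\F$ \emph{induces} an intuitionistic valuation on $\F$. For $\bar a$ in $D_w$ we put
\[
w\Vdash R(\bar a)\quad\text{iff}\quad J\models R(\bar a)\text{ for every ideal }J\ni w.
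\]
The next lemma plays the role of the translation lemma in \cite[\S~4.3]{GLP21}.

\begin{lemma}\label{lem:trans}
For a modal valuation on $\widehat\F$ and the valuation it induces,
\[
I\models t(A)(\bar a)\quad\text{iff}\quad w\Vdash A(\bar a)\text{ for some }w\in I.
\]
Every intuitionistic valuation on $\F$ is induced by a modal one. Consequently, $A$ is valid in $\F$ if and only if $t(A)$ is valid in $\widehat\F$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:trans}.
\end{proof}

Together with Lem.~\ref{lem:logic} this gives:

\begin{proposition}\label{prop:companion}
If $L$ is the logic of a class $\mathcal K$ of frames, then the formulae valid in $\widehat\F$ for all $\F\in\mathcal K$ form a companion of $L$.
\end{proposition}

\subsection{Companions and True Arithmetic}\label{subsec:true}

Defining the standard numbers inside a modal predicate logic is a familiar way to prove that the logic of a class of frames is not axiomatisable; see e.g.\ \cite{Cre97}. Here the definition has to work over \emph{every} frame. The new points of the completion make this possible.

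\begin{theorem}\label{thm:true}
If $\theta$ is a true arithmetical sentence, then $\Ax(\theta)$ is valid in the completion of every frame.
\end{theorem}
\begin{proof}
Fix a modal valuation on $\widehat\F$ and the valuation it induces on $\F$. For an ideal $J$, let $\A_J$ be the classical structure on $D_J$ in which $R(\bar a)$ holds if and only if $J\models\Box R(\bar a)$. Equivalently, some world of $J$ forces $R(\bar a)$. If $J$ contains a world $w\Vdash\Ch$, then $\A_J$ is the directed union of the $\A_v$ with $w\preceq v\in J$. Geometric sentences are preserved by such unions, so $\A_J$ satisfies \Ar\ and \lo{Mon}. An element that is standard in one of these $\A_v$ is standard in $\A_J$.

Suppose $I\models t(\Ch)$ and $I\not\models t(\exists xP(x))$. By Lem.~\ref{lem:trans}, some world of $I$ forces \Ch, and no world of $I$ forces any $P(d)$. We claim that for all $a\in D_I$,
\begin{equation}\label{eq:std}
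I\models\Std(a)\quad\text{iff}\quad a\text{ is standard in }\A_I.
\end{equation}
Given this, $\theta^\circ$ says at $I$ that $\theta$ holds in the standard part of $\A_I$. By Lem.~\ref{lem:ar} that is the case, and the theorem follows.

If $a$ is standard in $\A_I$, then $I\models t(\Num_n)(a)$ for some $n$. So $I\models\Std(a)$ by Lem.~\ref{lem:syntax}(3) and Lem.~\ref{lem:logic}. For the converse, let $w\in I$ be a witness for $I\models\Std(a)$. We may assume that $w\Vdash\Ch$. For each $n$ pick $e_n\in D_w$ satisfying $\Num_n$ in $\A_w$.

\medskip\noindent
\emph{An ascending chain.} We construct $w\preceq v_0\preceq v_1\preceq\cdots$ such that
\[
v_n\Vdash P(e_n)\quad\text{and}\quad v_n\nVdash P(e_{n+1}).
\]
Let $u=w$ if $n=0$, and $u=v_{n-1}$ otherwise. In both cases $u\nVdash P(e_n)$, so $u\nVdash P(e_{n+1})$ by \lo{Mon}. By \lo{Sep} we get $u\nVdash P(e_n)\to P(e_{n+1})$, and this provides $v_n\succeq u$.

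\medskip\noindent
\emph{Its limit.} Let $J:=\{v\mid v\preceq v_n\text{ for some }n\}$. This is an ideal containing $w$. We show that $P$ defines the standard part of $\A_J$.

A standard element of $\A_J$ lies below some $e_n$, so it satisfies $P$ by \lo{Mon}. Conversely, suppose $b$ satisfies $P$ in $\A_J$. Then $v_n\Vdash P(b)$ for some $n$. As $v_n\nVdash P(e_{n+1})$, \lo{Mon} shows that $e_{n+1}<b$ fails in $\A_{v_n}$. By Lem.~\ref{lem:ar}, $b$ is standard in $\A_{v_n}$, and hence in $\A_J$.

\medskip\noindent
\emph{Conclusion.} The standard part of $\A_J$ contains every zero and is closed under successor, so $J\models\Ind$. Since $w\in J$ is a witness for $\Std(a)$, we obtain $J\models\Box P(a)$. Thus $v_n\Vdash P(a)$ for some $n$. As before, $e_{n+1}<a$ fails in $\A_{v_n}$, and by persistence it fails in $\A_w$. So $a$ is standard in $\A_w$, and therefore in $\A_I$. This proves \eqref{eq:std}.
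\end{proof}

\begin{corollary}\label{cor:true}
If $L$ is Kripke complete and $\theta$ is true, then $\tau L\oplus\Ax(\theta)$ is a companion of $L$.
\end{corollary}
\begin{proof}
By Thm.~\ref{thm:true}, it lies between $\tau L$ and the companion of Prop.~\ref{prop:companion}. Apply Lem.~\ref{lem:chains}(1).
\end{proof}

\subsection{Companions and Propositional Axioms}\label{subsec:prop}

Propositional intuitionistic formulae cannot detect the clusters of an \lo{S4}-frame, which is why the Grzegorczyk axiom can be added to \lo{S4} for free. With two individual variables, one can force a sentence to change its truth value forever, and so simulate a cluster.

\begin{example}\label{ex:grz}
Let $B$ be the conjunction of
\begin{gather*}
\neg\forall x(G_0(x)\to H(x)),\qquad \neg\forall x(G_1(x)\to H(x)),\\
\forall x\forall y\big((G_0(x)\wedge G_1(y))\to(H(x)\vee H(y))\big).
\end{gather*}
Take the frame $(\omega,\leq)$ with constant domain $\N$. Let $n\Vdash H(d)$ if and only if $d<n$. Let $n\Vdash G_i(d)$ if and only if $d<n$, or $d=n$ and $n\equiv i \pmod 2$. Every world forces $B$, so $\neg B\notin\IQC$.

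Now put $U_i:=\exists x(\Box G_i(x)\wedge\neg\Box H(x))$. In \QS, the formula $t(B)$ implies $\Box\Diamond U_0$, $\Box\Diamond U_1$ and $\Box\neg(U_0\wedge U_1)$. These three contradict the instance $\Box\Diamond U_0\to\Diamond\Box U_0$ of McKinsey's axiom, which is a theorem of \lo{Grz}. So $\QS\oplus\lo{Grz}$ proves $t(\neg B)$, and is not a companion of \IQC. By contrast, the one-variable version of \lo{Grz} is a companion of the one-variable fragment of \IQC\ \cite{Esa88}.
\end{example}

Combining this idea with the frame formulae of Jankov and Fine \cite{Fin74} rules out every propositional axiom. Call a modal formula \emph{propositional} if it has no quantifiers and only nullary letters.

\begin{theorem}\label{thm:prop}
Let $L$ be a logic contained in \CD, and let $M$ be a companion of $L$. Then the propositional formulae in $M$ are exactly the theorems of \lo{S4}.
\end{theorem}
\begin{proof}
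See Appendix~\ref{app:prop}.
\end{proof}

\begin{corollary}
For a normal extension $\Lambda$ of \lo{S4}, the modal logic $\QS\oplus\Lambda$ is a companion of \IQC\ if and only if $\Lambda=\lo{S4}$.
\end{corollary}

\section{A Criterion for the Failure of Esakia's Theorem}\label{sec:criterion}

Corollary~\ref{cor:true} shows that true sentences give rise to companions. We now show that enough false sentences do so as well. Identify formulae with their G\"odel numbers, and call a set of formulae \emph{arithmetical} if it is first-order definable in $\N$. Every recursively enumerable logic is arithmetical.

The following lemma adapts the construction of flexible formulae due to Mostowski \cite{Mos61} and Kripke \cite{Kri62}. Given sentences $\eta_0,\eta_1,\dots$ and a finite binary string $s$, write $\eta^s$ for the conjunction, over $i<|s|$, of $\eta_i$ if $s(i)=1$ and of $\neg\eta_i$ if $s(i)=0$.

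\begin{lemma}\label{lem:flex}
Let $\mathcal C$ be an arithmetical set that contains all true arithmetical sentences. Then there are arithmetical sentences $\vartheta_0,\vartheta_1,\dots$ such that $\vartheta^s\in\mathcal C$ for every finite binary string $s$.
\end{lemma}
\begin{proof}
For a formula $\eta(x)$ in the arithmetical letters, put $\eta_i:=\exists x(\Num_i(x)\wedge\eta(x))$. Order strings first by length and then lexicographically. Consider the following relation between a number $i$ and a formula $\eta$:
\begin{quote}
there is a string $s$ with $\eta^s\notin\mathcal C$, and the first such string satisfies $i<|s|$ and $s(i)=1$.
\end{quote}
It is arithmetical, because $\mathcal C$ is and $(\eta,s)\mapsto\eta^s$ is computable. By the diagonal lemma there is a formula $\vartheta(x)$ such that, for every $i$, the sentence $\vartheta_i$ is true if and only if the relation holds between $i$ and $\vartheta$.

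Suppose $\vartheta^s\notin\mathcal C$ for some $s$, and take the first such $s$. For $i<|s|$, the sentence $\vartheta_i$ is then true exactly when $s(i)=1$. So $\vartheta^s$ is true and belongs to $\mathcal C$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $L$ be the logic of a class of frames that contains a tall frame, and suppose that $L$ is arithmetical. Then:
\begin{enumerate}[1)]
\item There are sentences $\phi$ and $\psi$ such that $\tau L\oplus\phi$ and $\tau L\oplus\psi$ are companions of $L$, but no companion of $L$ contains both. In particular, $L$ has no greatest companion.
\item $L$ has exactly $2^{\aleph_0}$ maximal companions.
\item If $L$ is recursively enumerable, then the set of all $\phi$ such that $\tau L\oplus\phi$ is a companion of $L$ is $\Pi^0_2$-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
The modal logic $\tau L\oplus\phi$ is a companion of $L$ if and only if
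\begin{equation}\label{eq:safe}
\text{for all }A,\quad t(A)\in\tau L\oplus\phi\ \text{ implies }\ A\in L.
\end{equation}
Membership in $\tau L\oplus\phi$ is recursively enumerable relative to $L$, uniformly in $\phi$. So \eqref{eq:safe} is an arithmetical condition on $\phi$, and the set
\[
\mathcal C:=\{\theta\mid\tau L\oplus\Ax(\theta)\text{ is a companion of }L\}
\]
is arithmetical. It contains all true sentences by Cor.~\ref{cor:true}. Let $\vartheta_0,\vartheta_1,\dots$ be given by Lem.~\ref{lem:flex}.

By Prop.~\ref{prop:tall} we have $\lo{NoCh}\notin L$. With Lem.~\ref{lem:syntax}(2), this shows:
\begin{equation}\label{eq:clash}
\text{no companion of }L\text{ contains both }\Ax(\theta)\text{ and }\Ax(\neg\theta).
\end{equation}

\medskip\noindent
\emph{Item 1.} Both $\vartheta_0$ and $\neg\vartheta_0$ belong to $\mathcal C$. Take $\phi:=\Ax(\vartheta_0)$ and $\psi:=\Ax(\neg\vartheta_0)$, and apply \eqref{eq:clash}.

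\medskip\noindent
\emph{Item 2.} Let $f:\N\to\{0,1\}$. The modal logics $\tau L\oplus\Ax(\vartheta^{f\upharpoonright n})$, for $n\geq 1$, are companions of $L$, and they form a chain by Lem.~\ref{lem:syntax}(1). By Lem.~\ref{lem:chains}(2), their union is contained in a maximal companion $M_f$. This contains $\Ax(\vartheta_i)$ if $f(i)=1$, and $\Ax(\neg\vartheta_i)$ if $f(i)=0$. By \eqref{eq:clash}, different functions give different maximal companions. Since the language is countable, there are at most $2^{\aleph_0}$ modal logics.

\medskip\noindent
\emph{Item 3.} If $L$ is recursively enumerable, then \eqref{eq:safe} is a $\Pi^0_2$ condition. Every recursively enumerable relation is Diophantine \cite{Mat93}, and is therefore defined in $\N$ by a positive formula. So the true sentences of the form $\theta=\forall x\,\varepsilon(x)$, with $\varepsilon$ positive, form a $\Pi^0_2$-complete set. It suffices to show that such a $\theta$ belongs to $\mathcal C$ if and only if it is true.

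One direction is Cor.~\ref{cor:true}. For the other, suppose that $\varepsilon(n)$ fails in $\N$. Then
\[
C:=\forall x\big((\Num_n(x)\wedge\varepsilon(x))\to\bot\big)
\]
is a true geometric sentence. By Prop.~\ref{prop:tall}, the formula $A:=(\Ch\wedge C)\to\exists xP(x)$ is not in $L$.

Reason in \QS\ from the assumptions $t(\Ch)$, $t(C)$ and $\theta^\circ$. Since \Ar\ intuitionistically implies $\exists x\,\Num_n(x)$, there is an $x$ with $t(\Num_n(x))$. It satisfies $\Std(x)$ by Lem.~\ref{lem:syntax}(3), so $\theta^\circ$ gives $\varepsilon^\circ(x)$. As $\varepsilon$ is positive, dropping the relativisations gives $t(\varepsilon(x))$, which contradicts $t(C)$. Hence \QS\ proves
\[
\Ax(\theta)\to\big(t(\Ch\wedge C)\to t(\exists xP(x))\big).
\]
By necessitation $t(A)\in\tau L\oplus\Ax(\theta)$, and so $\theta\notin\mathcal C$.
\end{proof}

\begin{corollary}\label{cor:elem}
All three conclusions of Thm.~\ref{thm:main} hold for the logic of any class of frames that is defined by a first-order sentence about worlds and individuals and contains a tall frame. In particular, \IQC\ has no greatest modal companion.
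\end{corollary}
\begin{proof}
Forcing of a given formula is expressible in two-sorted classical first-order logic. So the logic of such a class is recursively enumerable, by G\"odel's completeness theorem. For \IQC, take the class of all frames.
\end{proof}

\begin{examples}
The ordinal $\omega+1$ with constant domain $\N$ is a tall frame. It belongs to each of the following first-order definable classes, so Cor.~\ref{cor:elem} applies to their logics.
\begin{enumerate}
\item Frames with constant domain, whose logic \CD\ was axiomatised by G\"ornemann \cite{Gor71}.
\item Directed frames and linear frames, with either constant or expanding domains. The linear frames with constant domain give first-order G\"odel logic \cite{BP07}.
\item Frames in which every world lies below a maximal one. These validate Kuroda's principle $\forall x\neg\neg P(x)\to\neg\neg\forall xP(x)$, so adding that principle does not remove the obstruction.
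\end{enumerate}
\end{examples}

\begin{remark}
Item 3 of Thm.~\ref{thm:main} contrasts with the propositional case. There, Esakia's theorem says that the extension of \lo{S4} by $\phi$ is a companion of intuitionistic logic if and only if $\phi\in\lo{Grz}$, which is decidable \cite{CZ97}.
\end{remark}

\section{Conclusions and Future Work}

We have shown that both parts of Esakia's theorem fail for \IQC. Grzegorczyk's axiom cannot be added to \QS, and neither can any other new propositional axiom. The axioms that can be added do not fit into a single companion, but spread over continuum many maximal ones.

Our maximal companions come from Zorn's lemma, and we have not determined how simple such a logic can be.

\begin{question}
Does \IQC\ have a recursively enumerable maximal companion?
\end{question}

The method has two further limits. It says nothing about logics without tall frames. And completions need not validate the Barcan formula, even over frames with constant domain, so it does not decide whether there is a greatest logic among those companions of \CD\ that contain the Barcan formula. Finally, our conflicting axioms are obtained by self-reference. It would be interesting to find a conflicting pair with a direct topological meaning.

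\appendix
\section{Appendix}

This appendix contains the proofs of Lemmas~\ref{lem:logic} and~\ref{lem:trans} and of Theorem~\ref{thm:prop}.

\subsection{Proof of Lemma~\ref{lem:logic}}\label{app:logic}

The classical axioms, modus ponens and generalisation are sound because connectives and quantifiers are evaluated classically at each point.

For $\Box(\phi\to\psi)\to(\Box\phi\to\Box\psi)$, take a common witness for the two premises. The axiom $\Box\phi\to\phi$ holds because $I$ contains its witness. For $\Box\phi\to\Box\Box\phi$, note that a witness $w$ for $\Box\phi$ at $I$ is also a witness at every ideal containing $w$. If $\phi$ is valid, then any $w\in I$ whose domain contains the parameters is a witness for $\Box\phi$, so necessitation is sound.

For substitution, let $\phi$ be valid. Let $\phi'$ arise by replacing each letter $R(\bar x)$ by $\psi_R(\bar x,\bar y)$, with bound variables renamed to avoid capture. Fix a modal valuation, a point $I$, and values $\bar b$ in $D_I$ for $\bar y$. Choose $w\in I$ with $\bar b$ in $D_w$. Define a second valuation by interpreting $R$ as $\{\bar a\mid J\models\psi_R(\bar a,\bar b)\}$ at ideals $J\ni w$, and as empty elsewhere.

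Let $\chi$ be a subformula of $\phi$, and let $J\ni w$. By induction on $\chi$, its substitution instance holds at $J$ under the first valuation if and only if $\chi$ holds at $J$ under the second. In the case of $\Box$, choose witnesses above $w$, so that only ideals containing $w$ are inspected. As $\phi$ is valid, $\phi'$ holds at $I$. \qed

\subsection{Proof of Lemma~\ref{lem:trans}}\label{app:trans}

We prove the equivalence by induction on $A$, suppressing parameters. For a principal ideal ${\downarrow}v$, persistence shows that its right-hand side just says $v\Vdash A$. The atomic case is the definition of the induced valuation. The cases of $\top$, $\bot$, $\wedge$, $\vee$ and $\exists$ follow from persistence and directedness.

\medskip\noindent
\fbox{$A=B\to C$} Suppose $w\in I$ forces $A$. Let $J\ni w$ satisfy $t(B)$. By the induction hypothesis and directedness, some $v\succeq w$ in $J$ forces $B$. Then $v\Vdash C$, so $J\models t(C)$. Hence $w$ is a witness for $t(A)$. Conversely, let $w\in I$ be a witness for $t(A)$. Applying the induction hypothesis to the ideals ${\downarrow}v$ with $v\succeq w$ gives $w\Vdash A$.

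\medskip\noindent
\fbox{$A=\forall xB$} Suppose $w\in I$ forces $A$. Let $J\ni w$ and $d\in D_J$. Some $v\succeq w$ in $J$ has $d\in D_v$, and it forces $B(d)$. So $J\models t(B)(d)$, and $w$ is a witness for $t(A)$. The converse again follows by considering principal ideals.

\medskip
Given an intuitionistic valuation, put $J\models R(\bar a)$ if and only if some world of $J$ forces $R(\bar a)$. This modal valuation induces the given one: if $w\Vdash R(\bar a)$, then $R(\bar a)$ holds at every $J\ni w$, and otherwise it fails at ${\downarrow}w$.

Finally, suppose $A$ is valid in $\F$. Any tuple in $D_I$ lies in $D_w$ for some $w\in I$, so $t(A)$ is valid in $\widehat\F$. If $A$ is refuted at $w$ under some valuation, then $t(A)$ fails at ${\downarrow}w$ under a modal valuation inducing it. \qed

\subsection{Proof of Theorem~\ref{thm:prop}}\label{app:prop}

We use two standard results. First, every non-theorem of \lo{S4} fails at a point of a finite preorder \cite{CZ97}. Second, \QS\ is complete for modal Kripke models, that is, preorders with expanding domains and arbitrary valuations \cite{HC96,GSS09}. In such a model we write $v\Vdash A$ for $v\models t(A)$. This relation obeys the intuitionistic forcing clauses.

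Clearly $M$ contains \lo{S4}. Suppose it also contains a propositional formula $\phi\notin\lo{S4}$. Then $\phi$ fails at a point $r$ of a finite preorder $(F,R)$ under some valuation $V$. Write $R[u]$ for the set of successors of $u$. We shall find a formula $B_F\notin L$ with $t(B_F)\in M$.

Take a unary letter $H$ and, for each $u\in F$, a nullary letter $Q_u$ and a unary letter $G_u$. Let $C_F$ be the conjunction of the following sentences.
\begin{enumerate}[(F1),leftmargin=1.3cm]
\item $\bigwedge_{u\notin N}Q_u\to\bigvee_{u\in N}Q_u$, for each $N\subseteq F$ that is not of the form $R[u]$.
\item $\Big(\forall x\big((G_u(x)\wedge\bigwedge_{u'\notin R[u]}Q_{u'})\to(H(x)\vee Q_u)\big)\Big)\to Q_u$, for each $u\in F$.
\item $\forall x\forall y\big((G_u(x)\wedge G_{u'}(y))\to(H(x)\vee H(y))\big)$, for all $u\neq u'$.
\end{enumerate}
Put $B_F:=C_F\to Q_r$. For a world $v$ of any model, let $N(v):=\{u\in F\mid v\nVdash Q_u\}$. Thus (F1) says that $N(v)$ is always of the form $R[u]$.

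\medskip\noindent
\emph{A countermodel to $B_F$.} Order $F\times\omega$ by letting $(u,n)\prec(u',n')$ if and only if $uRu'$ and $n<n'$. Let the constant domain also be $F\times\omega$, and put
\begin{align*}
(u',n)\Vdash Q_u&\quad\text{iff}\quad u\notin R[u'],\\
v\Vdash H(d)&\quad\text{iff}\quad v\not\preceq d,\\
v\Vdash G_u(d)&\quad\text{iff}\quad v\not\preceq d,\text{ or }v=d\in\{u\}\times\omega.
\end{align*}
This valuation is persistent. We have $N((u,n))=R[u]$, so (F1) holds. If $(u',n)\nVdash Q_u$, then $d:=(u,n+1)$ lies above $(u',n)$. Taking $d$ as both world and individual refutes the antecedent of (F2), so (F2) holds. If $v$ forces $G_u(d)$ but not $H(d)$, then the first coordinate of $v$ is $u$, so (F3) holds. Since $(r,0)\nVdash Q_r$, we get $B_F\notin\CD$, and hence $B_F\notin L$.

\medskip\noindent
\emph{A definable bounded morphism.} Consider a modal Kripke model and a world $v_0$ with $v_0\Vdash C_F$ and $v_0\nVdash Q_r$. Restrict the model to the successors of $v_0$. Put
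\[
U_u:=\exists x(\Box G_u(x)\wedge\neg\Box H(x)).
\]
By (F3), at most one $U_u$ holds at each world. By (F1), the set $\{u\mid R[u]=N(v)\}$ is a cluster of $F$ for every world $v$. Fix in advance a representative of each cluster of $F$. Let $f(v)$ be the element $u$ of the cluster determined by $v$ for which $v\models U_u$, if there is one, and the representative of that cluster otherwise. In either case $R[f(v)]=N(v)$.

If $v'$ is a successor of $v$, then $N(v')\subseteq N(v)$, so $f(v)\,R\,f(v')$. Conversely, suppose $f(v)\,R\,u$. Then $v\nVdash Q_u$. By (F2) there is a successor $v'$ of $v$ with
\[
v'\models U_u,\qquad u\in N(v'),\qquad N(v')\subseteq R[u].
\]
Since $N(v')$ is upward closed, $N(v')=R[u]$, and therefore $f(v')=u$. So $f$ is a bounded morphism. As $r\in N(v_0)$, its image contains $r$.

The value $f(v)$ depends only on the truth values at $v$ of the finitely many sentences $\Box Q_{u'}$ and $U_{u'}$. So for each $u$ there is a Boolean combination $\chi_u$ of these, independent of the model, such that $v\models\chi_u$ if and only if $f(v)=u$.

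\medskip\noindent
\emph{Deriving $t(B_F)$.} Obtain $\phi'$ from $\phi$ by substituting $\bigvee_{u\in V(p)}\chi_u$ for each letter $p$. Bounded morphisms preserve truth of propositional modal formulae, so $\phi'$ fails at every world that $f$ maps to $r$. Hence $v_0\not\models\Box\phi'$.

We have shown that $\Box\phi'\to(t(C_F)\to t(Q_r))$ holds at every world of every modal Kripke model, so it belongs to \QS. Since $\phi\in M$, substitution and necessitation give $\Box\phi'\in M$, and then $t(B_F)\in M$. As $B_F\notin L$, this contradicts the assumption that $M$ is a companion of $L$. \qed

\end{document}
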